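\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Tw}{\operatorname{Tw}}

\title{A Converse to the Hibi--Li Face-Number Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fourier proved that the $f$-vector of the chain polytope of a poset dominates that of its order polytope.
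We prove a converse: on a range of dimensions proportional to the size of the poset, the rescaled logarithms of the two $f$-vectors can approximate any two continuous functions $\varphi\leq\psi$.
In particular, these $f$-vectors can have arbitrarily many peaks.
The same holds for base polytopes of transversal matroids, which answers the unimodality question of Ferroni and Schr\"oter.
We also disprove the conjecture of Chappell, Friedl and Sanyal that the Hibi--Li inequality extends to double order and chain polytopes.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Stanley \cite{Sta86} attached to a finite poset $P$ the order polytope $\OO(P)$ and the chain polytope $\CC(P)$.
They have equally many vertices \cite{Sta86} and edges \cite{Hib+17}; the latter equality was refined by Lee \cite{Lee26}.
Write $f_k(Q)$ for the number of $k$-faces of a polytope $Q$.
Hibi and Li \cite{HL16} conjectured, and Fourier \cite[Theorem~1.1]{Fou26} recently proved, that
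\begin{equation}\label{eq:hibi-li}
 f_k(\OO(P))\leq f_k(\CC(P))\qquad\text{for all }k.
\end{equation}
Fourier \cite[Theorem~8.2]{Fou26} and Goel \cite{Goe26} settled the equality case, and Goel found the least possible difference when the two polytopes are not unimodularly equivalent.

These results compare the two $f$-vectors but say little about their shape.
The most familiar candidate for a further restriction is unimodality.
It fails for general polytopes, by constructions of Danzer, Bj\"orner, Eckhoff and others; see \cite{Bjo81,Eck06} and \cite[Section~8.6]{Zie95}.
Those constructions do not stay within the classes of $0/1$-polytopes that arise in combinatorics.
For base polytopes of matroids, Ferroni and Schr\"oter \cite{FS25} asked whether the $f$-vector is always unimodal, or even log-concave.

Our main result shows that, locally and at exponential scale, \eqref{eq:hibi-li} is the only restriction on the pair of $f$-vectors.

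\begin{theorem}\label{thm:converse}
For continuous functions $\varphi,\psi:[0,1]\to\mathbb R$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\varphi\leq\psi$.
\item[(ii)] For every $\varepsilon>0$ there are $\eta>0$ and posets $P$ of arbitrarily large size $n$, each with real numbers $a,b,c,H$, such that $b-a\geq\eta n$, $H\geq\eta n$, and
\begin{align}
 \bigl|\log f_k(\OO(P))-c-H\varphi(u)\bigr|&\leq\varepsilon H,\label{eq:profile-order}\\
 \bigl|\log f_k(\CC(P))-c-H\psi(u)\bigr|&\leq\varepsilon H\label{eq:profile-chain}
\end{align}
for all integers $k=a+u(b-a)$ with $0\leq u\leq1$.
\end{enumerate}
If $\varphi=\psi$, the posets can be chosen with $\OO(P)$ and $\CC(P)$ unimodularly equivalent.
\end{theorem}

The implication from (ii) to (i) is a consequence of Fourier's theorem.
The construction for the other implication has a counterpart for matroids.

\begin{theorem}\label{thm:matroid}
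Let $\varphi:[0,1]\to\mathbb R$ be continuous and let $\varepsilon>0$.
There are $\eta>0$ and transversal matroids on arbitrarily many elements $n$, each with real numbers $a,b,c,H$, such that $b-a\geq\eta n$, $H\geq\eta n$, and the base polytope $B$ satisfies
\[
 \bigl|\log f_k(B)-c-H\varphi(u)\bigr|\leq\varepsilon H
\]
for all integers $k=a+u(b-a)$ with $0\leq u\leq1$.
\end{theorem}

Thus $f$-vectors of order, chain and matroid base polytopes can have any number of peaks, separated by exponentially deep valleys (Corollary~\ref{cor:peaks}).
We are not aware of an earlier nonunimodal example in any of these classes.

We also show that \eqref{eq:hibi-li} does not pass to the associated centrally symmetric polytopes.
For a polytope $Q$, put
\[
 \Tw(Q)=\conv\bigl((Q\times\{1\})\cup(-Q\times\{-1\})\bigr).
\]
Up to scaling, $\Tw(\OO(P))$ and $\Tw(\CC(P))$ are the double order and double chain polytopes of the double poset induced by $P$ \cite{CFS17}.
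The second is the Hansen polytope \cite{Han77} of the comparability graph.
Chappell, Friedl and Sanyal \cite{CFS17} conjectured that $f_k(\Tw(\OO(P)))\leq f_k(\Tw(\CC(P)))$ for all $P$ and $k$.

\begin{theorem}\label{thm:double}
There are $\eta>0$ and arbitrarily large posets $P$ such that
\[
 f_k(\Tw(\OO(P)))\geq e^{\eta|P|}\,f_k(\Tw(\CC(P)))
\]
for some $k$ with $0\leq k\leq|P|$.
\end{theorem}

In Theorems~\ref{thm:converse} and~\ref{thm:matroid}, the interval $[a,b]$ and the numbers $c,H$ come from the construction and are not prescribed.
The results therefore describe the possible shapes and not the exact set of $f$-vectors.
Our examples are large, and we do not determine the least dimensions in which they occur.

\medskip
\noindent\textbf{Outline of the proof.}
We attach many small posets to an antichain $p_1,\ldots,p_s$.
Projection to the coordinates of the antichain has products of small polytopes as fibres.
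A factor belonging to $p_j$ gains faces exactly when $x_{p_j}$ is the unique largest coordinate and is less than $1$.
This can happen for at most one index at a time.
Up to small errors, the $f$-vector is then the coefficientwise maximum of $s$ products of fixed polynomials.

Section~\ref{sec2} shows that such maxima approximate every continuous function.
Two kinds of factors determine the height and position of each peak, and a third separates $\varphi$ from $\psi$.
Section~\ref{sec3} constructs the posets and computes the fibres.
Section~\ref{sec4} proves Theorem~\ref{thm:converse}.
In Section~\ref{sec5}, the choice of a largest coordinate is replaced by $s$ rank conditions, no two of which can be tight together; this gives Theorem~\ref{thm:matroid}.
Section~\ref{sec6} proves Theorem~\ref{thm:double} by reducing it to a count on seven elements.

Counting faces through fibres and their upper and lower graphs follows \cite[Sections~3--4]{Fou26}.
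Producing peaks from mutually exclusive families is the idea behind Danzer's connected sums and behind the result of Alavi, Malde, Schwenk and Erd\H{o}s \cite{Ala+87} on independent sets.
Large products over a small base also appear in Ferroni's counterexamples in Ehrhart theory \cite{Fer26}.

\section{Products of face polynomials}\label{sec2}

For a polytope $Q$, put $F_Q(t)=\sum_{k\geq0}f_k(Q)t^k$, where $Q$ counts as a face of itself.
Then $F_{Q\times Q'}=F_QF_{Q'}$.
Inequalities between polynomials are coefficientwise.

We call $R=\sum_{k=0}^d r_kt^k$ \emph{log-concave} if $d\geq1$, all $r_k$ are positive, and $r_k^2\geq r_{k-1}r_{k+1}$ for $0<k<d$.
Products of log-concave polynomials are log-concave; see \cite{Sta89}.
The \emph{mean} $\mu(R)=\frac{dR}{dt}(1)/R(1)$ is additive under products.
We need a standard estimate for coefficients.

\begin{lemma}\label{lem:coefficients}
For every finite set of log-concave polynomials there is $\gamma>0$ with the following property.
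If $R$ is a product of $M\geq1$ of them, with repetitions allowed, and $k$ is an integer with $|k-\mu(R)|\leq\gamma M$, then
\[
 -\frac{(k-\mu(R))^2}{2\gamma M}-\log(1+\deg R)
 \leq\log\frac{[t^k]R}{R(1)}
 \leq-\frac{\gamma\,(k-\mu(R))^2}{M}.
\]
\end{lemma}

\begin{proof}
Put $d=k-\mu(R)$ and $\Lambda(\theta)=\log\bigl(R(e^\theta)/R(1)\bigr)-k\theta$.
Then $\Lambda(0)=0$ and $\Lambda'(0)=-d$.
Each factor contributes to $\Lambda''$ a positive variance depending continuously on $\theta$.
Hence $\Lambda$ is convex, and there is $\gamma\in(0,1/2]$, depending only on the finite set, with
\[
 \gamma M\leq\Lambda''(\theta)\leq\frac{M}{2\gamma}\qquad(|\theta|\leq1).
\]
We have $[t^k]R\leq R(1)e^{\Lambda(\theta)}$ for every $\theta$.
Taylor's formula at $\theta=2\gamma d/M$ gives the upper bound.

Since $|d|\leq\gamma M$, the derivative $\Lambda'$ vanishes at some $\theta_0\in[-1,1]$.
Thus $0<k<\deg R$ and $\min\Lambda=\Lambda(\theta_0)\geq-d^2/(2\gamma M)$.
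By log-concavity, the term of degree $k$ is a largest term of $R(e^\theta)$ for some real $\theta$.
For this $\theta$,
\[
 (1+\deg R)\,[t^k]R\geq R(1)e^{\Lambda(\theta)}\geq R(1)e^{\Lambda(\theta_0)}.\qedhere
\]
\end{proof}

Fix log-concave polynomials $U_\tau,V_\tau$ for $\tau=1,2,3$, and one more log-concave polynomial $\widetilde V_3$.
Put
\[
 h_\tau=\log\frac{V_\tau(1)}{U_\tau(1)},\qquad
 m_\tau=\mu(V_\tau)-\mu(U_\tau),\qquad
 \widetilde h_3=\log\frac{\widetilde V_3(1)}{U_3(1)},
\]
and assume
\begin{equation}\label{eq:independent}
 h_1,h_2>0,\qquad \frac{m_1}{h_1}\neq\frac{m_2}{h_2},\qquad \widetilde h_3>h_3.
\end{equation}
Given nonnegative integers $n_{\tau,j}$ for $1\leq\tau\leq3$ and $1\leq j\leq s$, called \emph{multiplicities}, define
\begin{equation}\label{eq:products}
 R_j=\prod_{\tau=1}^3\Bigl(V_\tau^{\,n_{\tau,j}}\prod_{i\neq j}U_\tau^{\,n_{\tau,i}}\Bigr)
 \qquad(1\leq j\leq s).
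\end{equation}
Define $\widetilde R_j$ in the same way, with $\widetilde V_3$ in place of $V_3$.

\begin{definition}\label{def:controlled}
Let $s$ be fixed and let the multiplicities depend on a parameter $N$.
Polytopes $Q_N$ are \emph{controlled} by $R_1,\ldots,R_s$ if there is a constant $K$ such that
\[
 \max_j\,[t^{k-s}]R_j\leq f_k(Q_N)\leq N^K\sum_{j=1}^s\sum_{|i|\leq K}[t^{k+i}]R_j
\]
for all $k$ and all large $N$.
\end{definition}

\begin{proposition}\label{prop:envelope}
Let $\varphi\leq\psi$ be continuous on $[0,1]$ and let $\varepsilon>0$.
There are $s\geq3$ and, for every large $N$, multiplicities $n_{\tau,j}$ and real numbers $a,b,c,H$ with the following properties.
\begin{enumerate}
\item[(a)] The numbers $M=\sum_{\tau,j}n_{\tau,j}$, $b-a$ and $H$ lie between positive constant multiples of $N$.
\item[(b)] If $Q_N$ is controlled by $R_1,\ldots,R_s$, then for large $N$
\[
 \bigl|\log f_k(Q_N)-c-H\varphi(u)\bigr|\leq\varepsilon H
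\]
for all integers $k=a+u(b-a)$ with $0\leq u\leq1$.
The same holds with $\widetilde R_j$ and $\psi$ in place of $R_j$ and $\varphi$.
\item[(c)] If $\varphi=\psi$, then all $n_{3,j}$ vanish, so the polynomials with index $3$ are not needed.
\end{enumerate}
\end{proposition}

\begin{proof}
After rescaling, we may assume $|\varphi|,|\psi|\leq1$.
Interchanging the indices $1$ and $2$ if necessary, we also assume
\[
 \kappa=\frac{m_2}{h_2}-\frac{m_1}{h_1}>0.
\]
We take $s$ large and then $N$ large in terms of $s$.
Constants implied by $O(\cdot)$ are independent of $s$ and $N$; those implied by $O_s(\cdot)$ are independent of $N$.

\smallskip
\noindent\emph{Step 1: the multiplicities.}
Put $H=N/s^2$ and $u_j=j/s$.
Define real numbers $\nu_{\tau,j}$ by
\begin{align*}
 (\widetilde h_3-h_3)\,\nu_{3,j}&=H\bigl(\psi(u_j)-\varphi(u_j)\bigr),\\
 h_2\nu_{2,j}&=u_jN/2,\\
 h_1\nu_{1,j}+h_2\nu_{2,j}+h_3\nu_{3,j}&=N+H\varphi(u_j).
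\end{align*}
Then $0\leq\nu_{3,j}=O(H)$, and $h_1\nu_{1,j}=N-u_jN/2+O(H)\geq N/4$ for large $s$.
Set $n_{\tau,j}=\lfloor\nu_{\tau,j}\rfloor$.
This gives (c).
Moreover, $M/(sN)$ lies between two positive constants independent of $s$ and $N$.

\smallskip
\noindent\emph{Step 2: heights and means.}
Let $R_0=\prod_{\tau,j}U_\tau^{\,n_{\tau,j}}$ and put
\[
 c=\log R_0(1)+N,\qquad a=\mu(R_0)+\frac{m_1}{h_1}N,\qquad b=a+\frac{\kappa N}{2}.
\]
Now (a) holds.
By \eqref{eq:products} and Step~1,
\begin{equation}\label{eq:heights}
 \log R_j(1)=c+H\varphi(u_j)+O(1),\qquad
 \log\widetilde R_j(1)=c+H\psi(u_j)+O(1).
\end{equation}
Since $\mu(R_j)=\mu(R_0)+\sum_\tau m_\tau n_{\tau,j}$, we also have
\begin{equation}\label{eq:means}
 \mu(R_j)=a+u_j(b-a)+O(H).
\end{equation}
The same formula holds for $\mu(\widetilde R_j)$, because $n_{3,j}=O(H)$.

\smallskip
\noindent\emph{Step 3: the maximum over $j$.}
Let $k=a+u(b-a)$ be an integer with $0\leq u\leq1$.
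Let $k'$ be an integer with $|k'-k|\leq K+s$, where $K$ comes from Definition~\ref{def:controlled}.
For large $N$, formula \eqref{eq:means} gives
\[
 k'-\mu(R_j)=\frac{\kappa N}{2}\,w_j,\qquad w_j=u-u_j+O(s^{-2}).
\]
This difference is $O(N)$, whereas $M$ has order $sN$.
Hence Lemma~\ref{lem:coefficients} applies for large $s$.
Since $N^2/(sN)=sH$, it gives, together with \eqref{eq:heights},
\[
 -CsHw_j^2-O_s(\log N)
 \leq\log[t^{k'}]R_j-c-H\varphi(u_j)
 \leq-C^{-1}sHw_j^2+O(1),
\]
where $C>0$ is independent of $s$ and $N$.

Choose $\delta>0$, independently of $s$, such that $\varphi$ and $\psi$ vary by at most $\varepsilon/2$ on intervals of length $\delta$.
Some $j$ satisfies $|u-u_j|\leq1/s\leq\delta$, and for this index
\[
 \log[t^{k'}]R_j\geq c+H\bigl(\varphi(u)-\varepsilon/2-O(1/s)\bigr)-O_s(\log N).
\]
For the upper bound, every index with $|u-u_j|\leq\delta$ satisfies
\[
 \log[t^{k'}]R_j\leq c+H\bigl(\varphi(u)+\varepsilon/2\bigr)+O(1).
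\]
The other indices satisfy this bound too: for large $s$ they have $|w_j|\geq\delta/2$, and hence $C^{-1}sw_j^2\geq2\geq\varphi(u_j)-\varphi(u)$.

Definition~\ref{def:controlled} transfers these bounds to $\log f_k(Q_N)$ with an additional error $O_s(\log N)$.
Fix $s$ so large that the term $O(1/s)$ is at most $\varepsilon/4$.
As $\log N=o(H)$, this proves (b) for $R_j$.
The argument used only \eqref{eq:heights} and \eqref{eq:means}, so it applies equally to $\widetilde R_j$ and $\psi$.
\end{proof}

\section{A family of posets}\label{sec3}

Recall that $\OO(P)$ consists of the order-preserving maps $x:P\to[0,1]$.
The polytope $\CC(P)$ consists of the maps $x:P\to\mathbb R_{\geq0}$ whose sum over each chain is at most $1$.
Both are $0/1$-polytopes \cite{Sta86}.

We use three posets with least element $z$:
\[
 \Gamma_1:\ z<q,\qquad \Gamma_2:\ z<q<w,\qquad \Gamma_3:\ z<q<w,w',
\]
where $w$ and $w'$ are incomparable.
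Put $\Gamma_\tau'=\Gamma_\tau\setminus\{z\}$.

Let $s\geq3$ and let multiplicities $n_{\tau,j}$ be given.
Start with an antichain $p_1,\ldots,p_s$.
For each $\tau$ and $j$, add $n_{\tau,j}$ disjoint copies of $\Gamma_\tau$, said to have \emph{index} $j$.
In each of them impose
\[
 p_i<z\quad(i\neq j),\qquad p_j<q.
\]
Let $P$ be the poset generated by these relations.
It has between $s+2M$ and $s+4M$ elements.

Let $\pi$ be the projection to the coordinates $x_i=x_{p_i}$, $1\leq i\leq s$.
Elements of different copies are incomparable.
Hence the fibre of $\OO(P)$ or $\CC(P)$ over $x\in[0,1]^s$ is a product with one factor for each copy.
We call the index $j$ \emph{active} at $x$ if
\[
 \max_{i\neq j}x_i<x_j<1.
\]
At most one index is active at any point.
Set
\begin{equation}\label{eq:table}
 \begin{array}{c|l|l}
 \tau&U_\tau&V_\tau\\ \hline
 1&3+3t+t^2&4+4t+t^2\\
 2&4+6t+4t^2+t^3&6+9t+5t^2+t^3\\
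 3&6+13t+13t^2+6t^3+t^4&10+21t+18t^2+7t^3+t^4
 \end{array}
\end{equation}
and
\[
 \widetilde V_3=V_3+t(1+t)^2=10+22t+20t^2+8t^3+t^4.
\]

\begin{lemma}\label{lem:fibres}
Consider the factor belonging to a copy of $\Gamma_\tau$ of index $j$.
\begin{enumerate}
\item[(a)] If $j$ is active, its face polynomial is $V_\tau$, except that it is $\widetilde V_3$ for $\tau=3$ in the chain polytope.
\item[(b)] If $j$ is not active and $\max_i x_i<1$, its face polynomial is $U_\tau$.
\item[(c)] If $\max_i x_i=1$, the factor is a point or a segment.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=\max_{i\neq j}x_i$, and write $y$ for the coordinates in the copy.
The order factor consists of the order-preserving maps $y:\Gamma_\tau\to[0,1]$ with
\[
 y_z\geq\xi,\qquad y_q\geq x_j.
\]
Let $\lambda(y)$ be the largest sum of $y$ over a chain of $\Gamma_\tau'$.
The chain factor is given by
\[
 y\geq0,\qquad y_z+\lambda(y)\leq1-\xi,\qquad \lambda(y)\leq1-x_j.
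\]
If $\xi=1$, both factors are points.
If $\xi<x_j=1$, only $y_z$ can vary.
This proves (c).

If $x_j\leq\xi<1$, the conditions involving $x_j$ are redundant.
The factors are then homothetic to $\OO(\Gamma_\tau)$ and $\CC(\Gamma_\tau)$.
For $\tau=1,2,3$, both are a triangle, a tetrahedron, and a twofold pyramid over a square, respectively.
This proves (b).

Suppose $\xi<x_j<1$.
Forgetting $y_z$ maps the factors onto homothetic copies of $\OO(\Gamma_\tau')$ and $\CC(\Gamma_\tau')$.
For $\tau=1,2,3$, these bases are a segment, a triangle, and a pyramid $\Pi$ over a square.
The coordinate $y_z$ ranges over
\[
 [\xi,y_q]\qquad\text{and}\qquad[0,1-\xi-\lambda(y)],
\]
respectively.
Both intervals have length at least $x_j-\xi>0$.
When the upper endpoint is affine, the factor is combinatorially a prism over its base, with face polynomial $V_\tau$.

This leaves the chain factor for $\tau=3$, where $\lambda(y)=y_q+\max(y_w,y_{w'})$.
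Here $F_\Pi=5+8t+5t^2+t^3$.
The bottom faces contribute $F_\Pi$, and the inverse images of faces of $\Pi$ contribute $tF_\Pi$.
The top faces correspond to the cells obtained by cutting $\Pi$ into two tetrahedra along $y_w=y_{w'}$.
They contribute $5+9t+7t^2+2t^3$.
The sum of the three contributions is $\widetilde V_3$.
\end{proof}

\begin{proposition}\label{prop:poset-control}
For fixed $s$, the polytopes $\OO(P)$ are controlled by $R_1,\ldots,R_s$, and the polytopes $\CC(P)$ by $\widetilde R_1,\ldots,\widetilde R_s$.
\end{proposition}

\begin{proof}
We treat $Q=\OO(P)$; for $\CC(P)$ replace $R_j$ by $\widetilde R_j$.
Write $Q_x$ for the fibre over $x$.
The map $G\mapsto G\cap Q_x$ is a bijection from the faces $G$ of $Q$ with $x\in\relint\pi(G)$ to the nonempty faces of $Q_x$.
It lowers the dimension by $\dim\pi(G)$.
Each $\pi(G)$ is one of the at most $2^{2^s}$ polytopes with vertices in $\{0,1\}^s$.

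Choose $x\in(0,1)^s$ at which $j$ is active and which lies in no such polytope of dimension less than $s$.
Lemma~\ref{lem:fibres} gives $F_{Q_x}=R_j$.
Hence $t^sR_j\leq F_Q$, which is the lower bound.

We have $2+t\leq U_\tau\leq V_\tau$ and $V_3\leq\widetilde V_3$.
Since at most one index is active, every $x\in[0,1]^s$ satisfies $F_{Q_x}\leq R_j$ for some $j$.
Choose one relative interior point in each polytope with vertices in $\{0,1\}^s$.
Every nonempty face of $Q$ is counted in the fibre over one of these points.
Therefore
\[
 F_Q\leq2^{2^s}(1+t+\cdots+t^s)\sum_{j=1}^sR_j.\qedhere
\]
\end{proof}

\section{Proof of the converse}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Assume (ii).
By \eqref{eq:hibi-li}, we have $\varphi(u)\leq\psi(u)+2\varepsilon$ whenever $a+u(b-a)$ is an integer.
Let $n$ tend to infinity and then $\varepsilon$ tend to zero.
Continuity gives (i).

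Assume (i).
The polynomials in \eqref{eq:table} and $\widetilde V_3$ are log-concave by inspection.
They satisfy
\[
 h_1=\log\frac97,\qquad m_1=-\frac1{21},\qquad
 h_2=\log\frac75,\qquad m_2=-\frac3{35}.
\]
The ratio $h_1/h_2$ is irrational by unique factorization, so $m_1/h_1\neq m_2/h_2$.
Also $\widetilde V_3(1)=61>57=V_3(1)$.
Thus \eqref{eq:independent} holds.

Construct $P$ with the multiplicities of Proposition~\ref{prop:envelope}.
Its size lies between positive constant multiples of $N$.
Propositions~\ref{prop:envelope} and~\ref{prop:poset-control} now give (ii).

If $\varphi=\psi$, no copy of $\Gamma_3$ occurs.
The elements above any nonminimal element of $P$ then form a chain.
Hibi and Li \cite{HL16} showed that $\OO(P)$ and $\CC(P)$ are unimodularly equivalent unless some element has two incomparable elements below it and two incomparable elements above it.
This proves the last assertion.
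\end{proof}

\begin{corollary}\label{cor:peaks}
For every $m\geq1$ there are $\eta>0$ and order polytopes $Q$ of arbitrarily large dimension with indices $k_0<k_1<\cdots<k_{2m}$ such that
\[
 0<f_{k_{2i-1}}(Q)\leq e^{-\eta\dim Q}\min\{f_{k_{2i-2}}(Q),f_{k_{2i}}(Q)\}
 \qquad(1\leq i\leq m).
\]
The same holds for chain polytopes and for base polytopes of transversal matroids.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:converse} with $\varphi(u)=\psi(u)=\cos(2\pi mu)$ and $\varepsilon=1/4$.
Let $k_i$ be an integer in $[a,b]$ closest to $a+i(b-a)/(2m)$.
For large $n$, the number $\log f_{k_i}-c$ is at least $H/2$ when $i$ is even and at most $-H/2$ when $i$ is odd.
For matroids, use Theorem~\ref{thm:matroid}, which is proved in the next section.
\end{proof}

With the same $\varphi$ and with $\psi=2-\varphi$, the chain polytope has its peaks where the order polytope has its valleys.

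\section{Transversal matroids}\label{sec5}

Let $s\geq3$ and let multiplicities $n_{1,j},n_{2,j}$ be given.
For each $j$, take a family $\GG_j$ of \emph{blocks}, with $n_{1,j}$ blocks of size $3$ and $n_{2,j}$ blocks of size $4$.
Choose a two-element subset $g'$ in each block $g$.
Take also a set $S_0$ of size $2$ and sets $S_1,\ldots,S_s$ of size $s$.
All blocks and all sets $S_j$ are pairwise disjoint.
Put
\[
 \GG=\bigcup_j\GG_j,\qquad S=\bigcup_{j=0}^sS_j,\qquad
 E=S\cup\bigcup_{g\in\GG}g,\qquad A_j=S_j\cup\bigcup_{g\in\GG_j}g'.
\]
We consider the transversal matroid on $E$ presented by the blocks $g\in\GG$ and the sets $E\setminus A_1,\ldots,E\setminus A_s$.
This family has a system of distinct representatives, so the rank is $r=|\GG|+s$.
Let $B$ be the base polytope, the convex hull of the indicator vectors of the bases.

For $x\in\mathbb R^E$, write $x(Y)=\sum_{e\in Y}x_e$ and
\[
 \beta_j(x)=x(S_j)+\sum_{g\in\GG_j}\max\bigl(x(g')-1,0\bigr).
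\]
Put
\[
 D_g=\{x\in[0,1]^g:x(g)\geq1\},\qquad D=[0,1]^S\times\prod_{g\in\GG}D_g.
\]

\begin{lemma}\label{lem:base-polytope}
One has
\[
 B=\{x\in D:x(E)=r,\ \beta_j(x)\leq s-1\text{ for }1\leq j\leq s\}.
\]
At each point of $B$, at most one of the inequalities $\beta_j\leq s-1$ is tight.
\end{lemma}

\begin{proof}
Let $\Delta_Y$ be the convex hull of the unit vectors indexed by $Y$.
By integrality of bipartite matching polytopes,
\[
 B=[0,1]^E\cap\Bigl(\sum_{g\in\GG}\Delta_g+\sum_{j=1}^s\Delta_{E\setminus A_j}\Bigr).
\]
A nonempty set lies in at most one $A_j$.
The fractional form of Hall's theorem therefore identifies the second sum with
\[
 \{z\in\mathbb R^E_{\geq0}:z(E)=s,\ z(A_j)\leq s-1\text{ for all }j\}.
\]
Points $y_g\in\Delta_g$ with $z=x-\sum_gy_g\geq0$ exist for $x\in[0,1]^E$ exactly when $x\in D$.
The largest possible value of $y_g(g')$ is $\min(x(g'),1)$, and these values can be attained for all blocks at once.
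The resulting least value of $z(A_j)$ is $\beta_j(x)$.
This proves the description.

On $B$ we have
\begin{equation}\label{eq:excess}
 x(S)+\sum_{g\in\GG}\bigl(x(g)-1\bigr)=s.
\end{equation}
Since $\max(x(g')-1,0)\leq x(g)-1$ on $D_g$, it follows that $\sum_j\beta_j\leq s<2(s-1)$.
All $\beta_j$ are nonnegative, which gives the second assertion.
\end{proof}

Let $\mathcal U_g$ be the face complex of $D_g$, and let $\mathcal V_g$ be its subdivision by the hyperplane $x(g')=1$.
A cell of either complex is \emph{low} if it contains a point with $x(g)=1$.

\begin{lemma}\label{lem:low}
For $|g|=\tau+2$, the low cells of $\mathcal U_g$ and $\mathcal V_g$ are counted by dimension by the following polynomials:
\begin{equation}\label{eq:matroid-table}
 \begin{array}{c|l|l}
 \tau&U_\tau&V_\tau\\ \hline
 1&3+9t+7t^2+t^3&3+9t+8t^2+2t^3\\
 2&4+18t+22t^2+9t^3+t^4&4+18t+24t^2+12t^3+2t^4.
 \end{array}
\end{equation}
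On every other cell, $x(g)\geq2$.
\end{lemma}

\begin{proof}
Put $m=|g|$.
We sort the cells by the smallest face $Z$ of $[0,1]^g$ containing them.
If two coordinates equal $1$ on $Z$, then $x(g)\geq2$ there.

If exactly one coordinate equals $1$, then $Z$ is a low cell of $\mathcal U_g$.
These faces contribute $m(1+t)^{m-1}$.
Such a face is cut in $\mathcal V_g$ exactly when both coordinates of $g'$ are free on it.
In that case the half with $x(g')\leq1$ is low, and $x(g)\geq2$ on the other half and on the section.
The contribution to $\mathcal V_g$ is thus the same.

Suppose no coordinate equals $1$, and put $k=\dim Z$.
Then $k\geq2$, and $\mathcal U_g$ has the two low cells $Z\cap\{x(g)\geq1\}$ and $Z\cap\{x(g)=1\}$.
The second is never cut.
The first is cut exactly when $k\geq3$ and both coordinates of $g'$ are free.
Both halves and the section are then low, since they contain the unit vectors indexed by $g'$.
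Hence
\[
 U_\tau=m(1+t)^{m-1}+\sum_{k=2}^m\binom mk(t^k+t^{k-1}),\quad
 V_\tau=U_\tau+\sum_{k=3}^m\binom{m-2}{k-2}(t^k+t^{k-1}).
\]
Setting $m=3,4$ gives the table.
\end{proof}

For the rest of this section, the products $R_j$ are formed from \eqref{eq:matroid-table}.

\begin{proposition}\label{prop:matroid-control}
Let $s$ be fixed and $|\GG|=O_s(N)$.
Then the polytopes $B$ are controlled by $R_1,\ldots,R_s$.
\end{proposition}

\begin{proof}
\noindent\emph{Step 1: classification of faces.}
Let $\mathcal S_0$ be the face complex of $D$.
For $j\geq1$, let $\mathcal S_j$ be the subdivision of $D$ into domains of affinity of the convex function $\beta_j$.
It is the product of the face complex of $[0,1]^S$, the complexes $\mathcal V_g$ for $g\in\GG_j$, and the complexes $\mathcal U_g$ for the other blocks.

Let $G$ be a face of $B$ and $x\in\relint(G)$.
If no inequality $\beta_j\leq s-1$ is tight at $x$, then $B$ agrees near $x$ with $D\cap\{x(E)=r\}$.
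Thus $G$ agrees near $x$ with $Z\cap\{x(E)=r\}$, where $Z$ is the cell of $\mathcal S_0$ with $x\in\relint(Z)$.

Otherwise $\beta_j(x)=s-1$ for exactly one $j$, by Lemma~\ref{lem:base-polytope}.
Near $x$, the polytope $B$ is then an affine section of the epigraph of $\beta_j$ over $D$.
The lower faces of this epigraph correspond to the cells of $\mathcal S_j$.
Thus $G$ agrees near $x$ with
\[
 Z\cap\{x(E)=r,\ \beta_j=s-1\},
\]
where $Z$ is the cell of $\mathcal S_j$ with $x\in\relint(Z)$.

In both cases the pair $(j,Z)$, with $j=0$ in the first case, is locally constant on $\relint(G)$ and hence depends only on $G$.
It determines the affine hull of $G$, and therefore $G$.
Moreover, $0\leq\dim Z-\dim G\leq2$.

\smallskip
\noindent\emph{Step 2: the lower bound.}
Fix $j\geq1$ and choose a low cell $Z_g$ in each block factor of $\mathcal S_j$.
Put
\[
 Z=[0,1]^{S_0\cup S_j}\times\{0\}^{S\setminus(S_0\cup S_j)}\times\prod_gZ_g.
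\]
Since the cells are low, we can choose points in their relative interiors with
\[
 \alpha=\sum_{g\in\GG}\bigl(x(g)-1\bigr)<1.
\]
Put $\alpha'=\sum_{g\in\GG_j}\max(x(g')-1,0)$, so that $0\leq\alpha'\leq\alpha$.
Choose coordinates in $(0,1)$ on $S_j$ and $S_0$ with
\[
 x(S_j)=s-1-\alpha',\qquad x(S_0)=1-\alpha+\alpha'.
\]
The resulting point of $\relint(Z)$ satisfies $x(E)=r$ and $\beta_j=s-1$.
By \eqref{eq:excess}, all other $\beta_i$ are at most $1$, so the point lies in $B$.
The two equations are independent on $Z$.
Step~1 gives a face of dimension $s+\sum_g\dim Z_g$, and different choices of cells give different faces.
Hence $t^sR_j\leq F_B$.

\smallskip
\noindent\emph{Step 3: the upper bound.}
Let $(j,Z)$ belong to a face of $B$.
By \eqref{eq:excess} and Lemma~\ref{lem:low}, at most $s$ block factors of $Z$ fail to be low.
Replace each of these by a fixed low vertex, and forget the factor in $[0,1]^S$.
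For $j\geq1$, the resulting tuples of low cells are among those counted by $R_j$.
For $j=0$, their counting polynomial is at most $R_1$, since $U_\tau\leq V_\tau$.
For fixed $j$, each tuple comes from $O_s(N^s)$ cells $Z$.
Its dimension differs from that of the face by at most $|S|+4s+2$.
This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
The four polynomials in \eqref{eq:matroid-table} are log-concave, and
\[
 h_1=\log\frac{11}{10},\qquad m_1=\frac6{55},\qquad
 h_2=\log\frac{10}9,\qquad m_2=\frac19.
\]
Again $h_1/h_2$ is irrational, so $m_1/h_1\neq m_2/h_2$.
Apply Proposition~\ref{prop:envelope} with $\psi=\varphi$.
The size of $E$ lies between positive constant multiples of $N$, and Proposition~\ref{prop:matroid-control} completes the proof.
\end{proof}

\section{Double order and chain polytopes}\label{sec6}

Write $f(Q)=F_Q(1)$ and $d(Q)=f(Q-Q)$, where $Q-Q$ is the Minkowski sum of $Q$ and $-Q$.
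A nonempty face of $\Tw(Q)$ either lies in the top or bottom facet, or corresponds to a nonempty face of the middle section $(Q-Q)/2$.
Hence
\begin{equation}\label{eq:twisted}
 f(\Tw(Q))=d(Q)+2f(Q).
\end{equation}
The normal fan of $Q-Q$ is the common refinement of the normal fans of $Q$ and $-Q$.
In particular, $d(Q)\geq f(Q)$.

Let $Q$ be defined by finitely many affine inequalities $\lambda_e\geq0$.
A set of these inequalities is \emph{balanced} if some combination of its members, with all coefficients positive, is constant.
The empty set is balanced.
For a nonempty face $F$, let $T(F)$ be the set of inequalities tight on $F$.

\begin{lemma}\label{lem:balanced}
The number $d(Q)$ counts the ordered pairs $(F,G)$ of nonempty faces for which $T(F)\cup T(G)$ is balanced.
\end{lemma}

\begin{proof}
The relative interior of the inner normal cone $N_F$ consists of the positive combinations of the linear parts of $T(F)$.
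Thus $T(F)\cup T(G)$ is balanced exactly when $\relint(N_F)$ meets $-\relint(N_G)$.
These pairs index the cones of the common refinement.
\end{proof}

For $\ell\geq2$, we define a poset $P_\ell$, with auxiliary least and greatest elements $\hat0,\hat1\notin P_\ell$.
Start with seven elements $a_0,a_1,a_2,b_0,b_1,b_2,q$ and the covers
\[
 a_1\prec b_0,\qquad a_0\prec b_1,\qquad a_1,a_2\prec q\prec b_1,b_2.
\]
The thirteen \emph{long pairs} are
\[
 (\hat0,a_i),\qquad (b_j,\hat1),\qquad (a_i,b_j)\ \text{ with }(i,j)\neq(1,0),(0,1),
\]
where $0\leq i,j\leq2$.
Between the two members of each long pair, insert a chain of $\ell-1$ new elements.
Each of these \emph{long chains} has $\ell$ covers.

With $x_{\hat0}=0$ and $x_{\hat1}=1$, the polytope $Q_\ell=\OO(P_\ell)$ is given by $x_v-x_u\geq0$ for all covers $u\prec v$.
Define $Q_\ell'$ by replacing the four inequalities involving $q$ with
\[
 x_q\geq0,\qquad x_{b_j}-x_{a_i}-x_q\geq0\quad(i,j\in\{1,2\}).
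\]
This is a chain--order polytope in the sense of \cite{Fan+20}.
The next lemma also follows from the unimodular equivalences established there; we give the map directly.

\begin{lemma}\label{lem:equivalent}
The polytope $Q_\ell'$ is affinely equivalent to $\CC(P_\ell)$.
\end{lemma}

\begin{proof}
Call $v\in P_\ell$ high if $v\geq b_j$ for some $j$.
A high element has a unique upper cover $v^+$; put $y_v=x_{v^+}-x_v$.
Every other element $v\neq q$ has a unique lower cover $v^-$; put $y_v=x_v-x_{v^-}$.
Put $y_q=x_q$.
This change of coordinates is invertible, with $x_v=1-\sum_{w\geq v}y_w$ for high $v$ and $x_u=\sum_{w\leq u}y_w$ for the other $u\neq q$.

The inequalities of $Q_\ell'$ become $y\geq0$, together with one inequality for each passage from a nonhigh element $u\neq q$ to a high element $v$, directly or through $q$.
That inequality bounds by $1$ the sum of $y$ over the unique maximal chain using the passage.
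Every maximal chain arises in this way.
\end{proof}

\begin{proposition}\label{prop:limit}
As $\ell\to\infty$,
\[
 d(\OO(P_\ell))=(107+o(1))\,3^{13\ell},\qquad
 d(\CC(P_\ell))=(99+o(1))\,3^{13\ell}.
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:balanced} to $Q_\ell$ and $Q_\ell'$.

\smallskip
\noindent\emph{Step 1: the long chains.}
Call a point \emph{strict} if $x_u<x_v$ for all long pairs $(u,v)$.
Its \emph{pattern} is the set of its tight inequalities outside the long chains.
A face with strict relative interior points is specified by a pattern and, independently, a proper subset of the $\ell$ inequalities in each long chain.

A balanced set contains all or none of the inequalities of a long chain, because each inner coordinate occurs in just two inequalities, with opposite signs.
There are $3^\ell$ ordered pairs of subsets whose union is a given $\ell$-set.
In fewer than $2^{\ell+1}$ of them is one member the whole set, and only one pair of subsets has empty union.
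The number of inequalities outside the long chains is independent of $\ell$.
For either polytope, we conclude that
\[
 d=(\sigma+o(1))\,3^{13\ell},
\]
where $\sigma$ counts the ordered pairs of patterns whose union, together with all long chains, is balanced.

Such a set is balanced exactly when $x_q$ occurs in it with both signs or not at all.
This condition is clearly necessary.
Conversely, the sum of two inequalities with opposite signs of $x_q$ has the form $x_{b_j}-x_{a_i}\geq0$.
So do the inequalities for $a_1\prec b_0$ and $a_0\prec b_1$, and the sum along a long chain from $a_i$ to $b_j$.
Adding the long chains below $a_i$ and above $b_j$ turns each of these expressions into the constant $1$.
The sum of all these combinations uses every inequality in the set.

\smallskip
\noindent\emph{Step 2: the patterns.}
At a strict point, let $I\subseteq\{1,2\}$ be the set of indices attaining $\max(x_{a_1},x_{a_2})$.
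Let $J\subseteq\{1,2\}$ be the set attaining $\min(x_{b_1},x_{b_2})$.
The covers $a_1\prec b_0$ and $a_0\prec b_1$ cannot both be tight, since this would give
\[
 x_{a_0}<x_{b_0}=x_{a_1}<x_{b_1}=x_{a_0}.
\]
If the first is tight, then $x_{a_2}<x_{b_0}=x_{a_1}$ forces $I=\{1\}$, while $J$ is arbitrary.
If the second is tight, then $x_{b_1}=x_{a_0}<x_{b_2}$ forces $J=\{1\}$, while $I$ is arbitrary.
If neither is tight, all pairs $(I,J)$ occur, as one sees by placing every $x_{a_i}$ below every $x_{b_j}$.
The numbers of possibilities are therefore
\[
 \begin{array}{c|cccc}
 \text{tight cover}&\text{cases}&I&J&(I,J)\\ \hline
 \text{neither}&1&3&3&9\\
 a_1\prec b_0&1&1&3&3\\
 a_0\prec b_1&1&3&1&3\\ \hline
 \text{total}&3&7&7&15.
 \end{array}
\]

Strictness gives $\max(x_{a_1},x_{a_2})<\min(x_{b_1},x_{b_2})$.
In both polytopes, $x_q$ thus ranges over an interval of positive length.
Its interior gives three patterns not involving $x_q$.
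At its lower endpoint $x_q$ occurs with positive sign only, and at its upper endpoint with negative sign only.

For $Q_\ell$, the pattern records $I$ at the lower endpoint and $J$ at the upper endpoint.
Hence
\[
 \sigma=3^2+2\cdot7\cdot7=107.
\]
For $Q_\ell'$, it records neither set at the lower endpoint and both at the upper endpoint.
Hence
\[
 \sigma=3^2+2\cdot3\cdot15=99.
\]
Lemma~\ref{lem:equivalent} completes the proof.
\end{proof}

The totals in the table satisfy $7+7\leq3+15$, in agreement with the subdivision inequality \cite[Lemma~4.3]{Fou26} behind \eqref{eq:hibi-li}.
Pairs of faces lead to products instead of sums, and $7\cdot7>3\cdot15$.

\begin{proof}[Proof of Theorem~\ref{thm:double}]
By Proposition~\ref{prop:limit}, we can fix $\ell$ with
\[
 \rho=\frac{d(\OO(P_\ell))}{d(\CC(P_\ell))}>1.
\]
Let $P$ be the disjoint union of $m$ copies of $P_\ell$.
Its order and chain polytopes are $m$-fold products, and $d$ is multiplicative under products.
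Formula \eqref{eq:twisted} and the bound $f\leq d$ give
\[
 f(\Tw(\OO(P)))\geq d(\OO(P_\ell))^m=\rho^m\,d(\CC(P))\geq\frac{\rho^m}{3}\,f(\Tw(\CC(P))).
\]
Both polytopes have dimension $|P|+1$, so their face numbers have ratio at least $\rho^m/3$ in some dimension $k\leq|P|+1$.
For large $m$ this ratio is at least $\rho^{m/2}>1$, which excludes $k=|P|+1$.
The theorem follows with $\eta=(\log\rho)/(2|P_\ell|)$.
\end{proof}

\end{document}
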